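\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the existence of corners in the biharmonic Alt--Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biharmonic Alt--Caffarelli problem asks for minimizers of
$\int(\Delta u)^2+|\{u\ne0\}|$ with clamped boundary data. In the plane it has
a homogeneous critical point supported in a wedge of opening
$\omega_*\approx1.43\pi$, where $\tan\omega_*=\omega_*$. Lamboley and Nahon
showed that corners of this opening are the only possible singularities of the
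free boundary at points of density less than one. In this paper, we prove that
such corners do occur: the wedge solution is a global minimizer, and it is the
only minimizer with its boundary data. Moreover, every minimizer with nearby
data has a corner, and minimizers with singular edges exist in every higher
dimension. The main step is to show that the boundary values $+1$ and $-1$ of
$\Delta u$ cannot be joined through a cusp of the zero set.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Free boundaries, Biharmonic equation,
Corners, Alt--Caffarelli functional, Minimizing cones

\section{Introduction}

In the classical theory of free boundaries, singularities are a
high-dimensional phenomenon. Minimizers of $\int|\nabla u|^2+|\{u>0\}|$ have
smooth free boundaries in dimensions two, three and four \cite{AC,CJK,JS}, and
the first singular minimizing cone was found in dimension seven \cite{DJ}.

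Much less is known about the fourth order functional
\begin{equation}\label{eq:E}
E(u,U)=\int_U(\Delta u)^2\,dx+|\{u\ne0\}\cap U|,
\end{equation}
which is the local model for optimizing the shape of a clamped plate (see, for
example, \cite{St}). Dipierro, Karakhanyan and Valdinoci \cite{DKV} found a
planar monotonicity formula for the variant with $\{u>0\}$ in place of
$\{u\neq0\}$. That variant was studied further by M\"uller \cite{Mu}, and
\eqref{eq:E} itself by Grunau and M\"uller \cite{GM}. In 2025, Lamboley and
Nahon \cite{LN} proved that, near a point where the support of a planar
minimizer has density less than one, the free boundary is analytic except for
possible corners of a single opening. This opening is the root
$\omega_*=4.4934\ldots$ of $\tan\omega=\omega$ in $(\pi,3\pi/2)$, and the
corner is modeled on the function
\begin{equation}\label{eq:ustar}
u_*(r,\theta)=
\begin{cases}
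\dfrac{r^2}{4}\left(\dfrac{2\theta}{\omega_*}
-\dfrac{\sin2\theta}{\sin\omega_*}\right)&\text{if }|\theta|<\omega_*/2,\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}
To our knowledge, it has remained open whether $u_*$ is a minimizer, or
equivalently whether any minimizer has a corner. Their work was motivated by
the buckling problem, whose optimal shape has since been identified by other
means (see \cite{DSZ} and the references there). That development does not bear
on general boundary data.

The angle $\omega_*$ also appears in the analysis of Stokes flow near corners
by Rachh and Serkh \cite{RS}. They insert a power of the distance to the vertex
into the problem on a wedge of opening $\omega$, split the problem by parity,
and study the roots $z$ of the functions $z\sin\omega\pm\sin z\omega$ as the
opening varies. (These functions go back to the classical work on wedges, such
as \cite{Wi}.) The critical points of $\sin\omega/\omega$ organize their
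analysis. In a free boundary problem the roles are exchanged: scaling fixes the
exponent, and the opening is the unknown. A similar computation in this
reversed form lists the possible local pictures. The list shows that the
corner is the only one in which $\Delta u$ takes both signs.

In this paper, we turn this observation into a proof that $u_*$ is a minimizer
(Theorem~\ref{thm:main}). On a smooth piece of the free boundary, $\Delta u$
equals $+1$ or $-1$. We construct a minimizer whose zero region is bordered by
pieces of both signs, and we show that the two signs can only meet at a corner.
Blowing up that corner gives $u_*$. The difficulty is that the signs might
instead meet at a point where the support has density one, such as a cusp of
the zero region. These points lie outside the regularity theorem of \cite{LN},
and excluding this possibility (Theorem~\ref{thm:key}) is the main new step. It
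rests on two opposing estimates. Near such a point, minimality makes one of the
sets $\{\Delta u>0\}$, $\{\Delta u<0\}$ much smaller than the zero set. A change
of sign, on the other hand, forces both to be at least comparable to it.

The paper has the following plan. Section~\ref{sec:prelim} collects the basic
estimates and the monotonicity formula. Section~\ref{sec:app} lists the
homogeneous minimizers and describes blow-ups. The substance of these two
sections is due to \cite{DKV,LN}; we prove the versions that we need, so that no
result of those papers is assumed. Section~\ref{sec:main} contains the new
results, and Section~\ref{sec:concl} discusses extensions. The proofs of the
preliminary lemmas are placed in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for an open disc in $\R^2$, $B_r=B_r(0)$, and $|A|$ for the
area of $A$. The Laplacian of $u$ is always denoted by $w$.

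\subsection{Minimizers}

Suppose that $D\subset\R^2$ is open. A function $u\in H^2_\loc(D)$ is a
\emph{minimizer in $D$} if $E(u,B)\le E(v,B)$ whenever $B$ is a disc with
$\overline B\subset D$ and $v-u\in H_0^2(B)$. It is a \emph{local minimizer} if
it is a minimizer in a neighborhood of each point. The rescalings
\[
u_{x,r}(y)=r^{-2}u(x+ry)
\]
of a minimizer are minimizers. Since $\int_B(|D^2v|^2-(\Delta v)^2)$ is constant
on $u+H_0^2(B)$, replacing $(\Delta u)^2$ by $|D^2u|^2$ in \eqref{eq:E} does not
change the minimizers.

Minimizers are of class $C^1$ by Lemma~\ref{lem:comp} below, and we set
\[
Z=\{u=0,\ \nabla u=0\},\qquad \Omega=D\setminus Z,\qquad F=\partial\Omega\cap D.
\]
We call $F$ the free boundary, and write $Z(u)$, $\Omega(u)$, $F(u)$ when
necessary. The sets $Z$ and $\{u=0\}$ differ by a null set, and $D^2u=0$ almost
everywhere on them. Let $M(x,r)$ be the mean of $D^2u$ over $B_r(x)$, and let
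\begin{gather*}
P_{x,r}(y)=\tfrac12\,y\cdot M(x,r)y,\qquad
\zeta(x,r)=r^{-2}|\{u=0\}\cap B_r(x)|,\\
b(x,r)^2=\frac1{\pi r^2}\int_{B_r(x)}|D^2u-M(x,r)|^2 .
\end{gather*}

The first lemma says that a minimizer differs from a biharmonic function by an
amount controlled by its zero set.

\begin{lem}\label{lem:comp}
Suppose that $u$ is a minimizer in $D$. Then $u\in C^{1,1/3}_\loc(D)$, and $u$
is biharmonic in $\Omega$. Suppose further that $B=B_R(x)$ has its closure in
$D$, and that $H$ is the orthogonal projection of $w$ onto the harmonic
functions in $L^2(B)$. Then, with an absolute constant $C$,
\begin{gather}
\int_B(w-H)^2\le|Z\cap B|,\label{eq:comp}\\
b(x,r)\le C(r/R)^{1/2}\,b(x,R)+C\sup_{r\le t\le R}\zeta(x,t)^{1/2},
\qquad 0<r\le R.\label{eq:decay}
\end{gather}
If moreover $x\in Z$ and $b=b(x,R)$, then
\begin{equation}\label{eq:close}
\|u_{x,R}-P_{x,R}\|_{C^{1,1/3}(B_{1/2})}+\|u_{x,R}-P_{x,R}\|_{H^2(B_{1/2})}
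\le C(b+b^{1/3}).
\end{equation}
\end{lem}

The next two lemmas give nondegeneracy and compactness.

\begin{lem}\label{lem:nondeg}
There is an absolute constant $\eps_0>0$ such that every minimizer in a
neighborhood of $\overline{B_1}$ with $\|u\|_{H^2(B_1)}\le\eps_0$ vanishes on
$B_{1/2}$.
\end{lem}

\begin{lem}\label{lem:compact}
Suppose that $u_k$ are minimizers in open sets which eventually contain each
compact subset of $D$, and that they are bounded in $H^2_\loc(D)$. Then a
subsequence converges in $H^2_\loc$ and in $C^1_\loc$ to a minimizer $u$, and
the indicator functions of $\{u_k\ne0\}$ converge in $L^1_\loc$ to that of
$\{u\neq0\}$.
\end{lem}

For minimizers, $u_k\to u$ will always mean convergence in this sense. If $u$
vanishes near a compact set, then by Lemma~\ref{lem:nondeg} so does $u_k$ for
large $k$. In particular, if $x_k\in F(u_k)$ and $x_k\to x\in D$, then
$x\in F(u)$.

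\subsection{The monotonicity formula}

Write $u=r^2v(s,\theta)$ with $s=\log r$, so that
$w=v_{ss}+4v_s+4v+v_{\theta\theta}$, and let $\chi$ be the indicator function of
$\{v\ne0\}$. Fix $\psi\in C_c^\infty(-1,0)$ with $\psi\ge0$ and $\int\psi=1$.
Define
\begin{align}
q&=w^2-4wv_{ss}-20v_s^2-32vv_s-16v^2+8v_\theta v_{s\theta}+4v_\theta^2,
\label{eq:q}\\
Q(u)&=\iint\bigl(\psi q-2\psi'wv_s\bigr)\,d\theta\,ds,\qquad
W(u)=Q(u)+\iint\psi\chi\,d\theta\,ds,\notag
\end{align}
and $W(u,x,r)=W(u_{x,r})$. The quadratic form $Q$ is bounded on $H^2(B_1)$. Thus
$W(u_k,x_k,r)\to W(u,x,r)$ when $u_k\to u$ and $x_k\to x$.

The following lemma is a smoothed form of the formula of \cite{DKV}, which is a
fourth order counterpart of that of Weiss \cite{We}.

\begin{lem}\label{lem:mono}
Suppose that $u$ is a minimizer in $D$. Then $W(u,x,r)$ is nondecreasing in $r$
as long as $\overline{B_r(x)}\subset D$. If $D=\R^2$ and $W(u,x,\cdot)$ is
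constant, then $u$ is homogeneous of degree two about $x$. Furthermore,
$Q(g+P)=Q(g)$ for every $g\in H^2(B_1)$ and every quadratic form $P$.
\end{lem}

\subsection{Plane topology}

We use three classical facts (see \cite{Ne,Wd}).
\begin{itemize}
\item[(T1)] If a closed subset of the plane, or of a closed disc, separates two
points, then one of its connected components separates them
(the Phragm\'en--Brouwer property).
\item[(T2)] If two closed subsets of the sphere have connected intersection, and
neither separates two given points, then their union does not separate them
(Janiszewski's theorem).
\item[(T3)] Suppose that $\Gamma$ is connected and closed in $D$, that
$x\in\Gamma$, and that $\overline{B_r(x)}\subset D$ does not contain $\Gamma$.
Then the component of $x$ in $\Gamma\cap\overline{B_r(x)}$ meets
$\partial B_r(x)$.
\end{itemize}

\section{Analytical Apparatus}\label{sec:app}

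Here we sort free boundary points into three types, and show that points of the
first type are stable under limits (Lemma~\ref{lem:stable}).

\subsection{Homogeneous solutions on a wedge}

Consider $u=r^{1+z}g(\theta)$ on the wedge $|\theta|<\omega/2$, with
$u=\nabla u=0$ on its sides. For generic $z$, the even biharmonic solutions are
combinations of $\cos(z\pm1)\theta$, and the odd ones are combinations of
$\sin(z\pm1)\theta$. The boundary conditions lead, respectively, to
\[
z\sin\omega+\sin z\omega=0\qquad\text{and}\qquad z\sin\omega-\sin z\omega=0 .
\]
The scaling of \eqref{eq:E} requires $z=1$. As noted in \cite{RS}, this is a root
of the second equation for every opening. It carries a solution only when it is
a double root, that is, when $\tan\omega=\omega$. The next lemma makes this
precise.

\begin{lem}\label{lem:homog}
Suppose that $u\ne0$ is a minimizer in $\R^2$, homogeneous of degree two. Then,
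up to an orthogonal change of variables, one of the following holds:
\begin{itemize}
\item $u=\pm\frac12\max(x_2,0)^2$, and $W(u)=\pi$;
\item $u=u_*$, and $W(u)=\omega_*$;
\item $u$ is a quadratic form, and $W(u)=2\pi$.
\end{itemize}
If $\lambda x_2^2/2$ is a minimizer and $\lambda\ne0$, then $|\lambda|\ge1$.
\end{lem}

\begin{proof}
If $|Z|=0$, then $u$ is biharmonic by \eqref{eq:comp}, and hence a quadratic
form. Otherwise each component of $\Omega$ is a wedge, say $|\theta|<\omega/2$
with $\omega<2\pi$. There $u=r^2g(\theta)$ and $(g''+4g)''=0$, so that
\[
g=(A_1+A_2\cos2\theta)+(A_3\theta+A_4\sin2\theta).
\]
The even and odd parts satisfy the boundary conditions separately, which gives
\begin{align*}
A_1&=-A_2\cos\omega,& A_2\sin\omega&=0,\\
A_3&=-2A_4\cos\omega,& A_4(\sin\omega-\omega\cos\omega)&=0 .
\end{align*}
Thus either $\omega=\pi$ and $g$ is even, or $\omega=\omega_*$ and $g$ is odd.
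Since $\omega\geq\pi$ and $|Z|>0$, there is exactly one component.

To find the amplitude, move $u$ and $\Omega$ by $x\mapsto x+\eps\xi(x)$, where
$\xi$ is smooth and supported near a point on a side of the wedge. On that side,
$\xi\cdot\nabla u=0$ and $\partial_\nu(\xi\cdot\nabla u)=w\,\xi\cdot\nu$, with
$\nu$ the outward normal. By Green's formula, the energy changes at the rate
\begin{equation}\label{eq:hadamard}
\int_{\partial\Omega}(1+w^2)\,\xi\cdot\nu-2\int_\Omega w\,\Delta(\xi\cdot\nabla u)
=\int_{\partial\Omega}(1-w^2)\,\xi\cdot\nu .
\end{equation}
So $w=\pm1$ on the sides, which yields the first two cases; note that $-u_*$ is
a reflection of $u_*$. For $\lambda x_2^2/2$, we may move the upper half alone,
provided that $\xi\cdot\nu\le0$. Then \eqref{eq:hadamard} gives $\lambda^2\ge1$.

In all three cases $\int wg''\,d\theta=0$, by integration by parts. Hence
$\int w^2=4\int wg=\int(16g^2-4g'^2)$, so that $Q(u)=0$ and $W(u)$ is the total
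opening of $\{u\ne0\}$.
\end{proof}

\begin{rem}\label{rem:nozero}
In its wedge, $\Delta u_*=2\theta/\omega_*$. Also, $u_*$ and $\nabla u_*$ have no
common zero inside the wedge. Indeed, such a zero would split the wedge into two
smaller ones, and by the computation above each would have opening at least
$\pi$.
\end{rem}

\subsection{Blow-ups}

We allow the center and the minimizer to vary along a blow-up sequence.

\begin{lem}\label{lem:limit}
Suppose that $u_k\to u$ are minimizers in $D$, that $x_k\in Z(u_k)$ tends to a
point of $D$, and that $r_k\to0$. Let $U_k=(u_k)_{x_k,r_k}$, and let $P_k$ be the
form $P_{0,1}$ associated with $U_k$. Then, along a subsequence, either
\begin{itemize}
\item[(i)] $U_k\to U$, where $U$ is a minimizer in $\R^2$; or
\item[(ii)] $|P_k|\to\infty$, $U_k-P_k\to0$ in $H^2_\loc$ and $C^1_\loc$,
$|Z(U_k)\cap B_R|\to0$ for each $R$, and $W(U_k)\to2\pi$.
\end{itemize}
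\end{lem}

\begin{proof}
Below, $b$, $M$ and $\zeta$ refer to $U_k$. By \eqref{eq:decay} applied to $u_k$,
there is a $b_0$ such that, for each $t$, we have $b(0,t)\le b_0$ for large $k$.
For $t\ge1$, $|M(0,t)-M(0,1)|\le t\,b(0,t)$. So \eqref{eq:close} shows that
$U_k-P_k$ is bounded in $H^2_\loc$. If $P_k$ is bounded, then
Lemma~\ref{lem:compact} gives (i).

Suppose that $|P_k|\to\infty$. Since $D^2U_k=0$ almost everywhere on $Z(U_k)$,
the product $|M(0,1)|^2\,|Z(U_k)\cap B_R|$ is bounded, and so the area tends to
zero. By \eqref{eq:decay}, $\limsup b(0,t)\le C(t/R)^{1/2}b_0$ for all $R>t$.
Hence $b(0,t)\to0$, and $U_k-P_k\to0$ by \eqref{eq:close}. Finally,
$Q(U_k)=Q(U_k-P_k)\to0$, so that $W(U_k)\to2\pi$.
\end{proof}

The three homogeneous solutions correspond to three types of points.

\begin{lem}\label{lem:types}
Suppose that $u$ is a local minimizer and that $x\in F$. Then
$\Theta(x)=\lim_{r\to0}W(u,x,r)$ is equal to $\pi$, $\omega_*$ or $2\pi$. We call
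$x$ a \emph{flat} point, a \emph{corner} or a \emph{full} point, respectively.
\begin{itemize}
\item[(a)] At a flat point, $2\tr M(x,r)$ tends to $+1$ or to $-1$. We call this
limit the \emph{sign} of $x$.
\item[(b)] At a corner, some sequence $u_{x,r_k}$ converges to $u_*$, up to an
orthogonal change of variables. In particular, $u_*$ is then a minimizer in
$\R^2$, and $w$ takes both signs on sets of positive area.
\item[(c)] At a full point, as $r\to0$, we have $u_{x,r}-P_{x,r}\to0$ in
$H^2_\loc$ and $C^1_\loc$, $\zeta(x,r)\to0$, and $\liminf|M(x,r)|>0$.
\item[(d)] If $x$ lies on the boundary of a disc contained in $Z$, then $x$ is
flat.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:limit} to $u_{x,r_k}$, for any $r_k\to0$. In case (ii),
$\Theta(x)=2\pi$. In case (i), $W(U,0,t)=\Theta(x)$ for all $t$, and $0\in F(U)$.
So $U$ is nonzero and homogeneous, and Lemma~\ref{lem:homog} applies. This gives
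the three values, as well as (b) and (c). At a flat point, the continuous
function $r\mapsto2\tr M(x,r)$ has no limit points other than $\pm1$ as
$r\to0$, which gives (a). In (d), $\liminf\zeta(x,r)\ge\pi/2$, which excludes
corners and full points.
\end{proof}

We conclude the section with the stability of flat points.

\begin{lem}\label{lem:stable}
Suppose that $u_k\to u$ are minimizers, that $x$ is a flat point of $u$ of sign
$\sigma$, and that $x_k\in F(u_k)$ tends to $x$. Then, for large $k$, $x_k$ is a
flat point of $u_k$ of sign $\sigma$.
\end{lem}

\begin{proof}
Let $a_k(r)$ be twice the mean of $\Delta u_k$ over $B_r(x_k)$. Suppose that
$r_k\to0$ and $t>0$. For each small $r$ and all large $k$,
\[
\pi\le W(u_k,x_k,tr_k)\le W(u_k,x_k,r)\to W(u,x,r).
\]
Thus $W(u_k,x_k,tr_k)\to\pi$. By Lemmas~\ref{lem:mono}, \ref{lem:homog}
and~\ref{lem:limit}, every subsequence of $(u_k)_{x_k,r_k}$ has a half-plane
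solution as a limit point, so $|a_k(r_k)|\to1$.

It follows that there are $r_0$ and $k_0$ such that $a_k(r)\ne0$ for $r\le r_0$
and $k\ge k_0$. Decrease $r_0$ so that $W(u,x,r_0)<\omega_*$ and
$\sigma\tr M(x,r_0)>0$. For large $k$ we then have $W(u_k,x_k,r_0)<\omega_*$, so
$x_k$ is flat. We also have $\sigma a_k(r_0)>0$, so $\sigma a_k>0$ on $(0,r_0]$
by continuity.
\end{proof}

\section{Analysis of the free boundary}\label{sec:main}

Suppose that $u$ is a local minimizer in $D$ and that $p$ is an interior point of
$Z$. Let $d(p)=\dist(p,\Omega)$, and suppose that the closed disc of radius
$d(p)$ about $p$ lies in $D$. We call the points of $F$ on its boundary the
\emph{contact points} of $p$. They are flat, by Lemma~\ref{lem:types}(d). We say
that $p$ is \emph{mixed} if it has contact points of both signs. For example,
the points on the bisector of the zero sector of $u_*$ are mixed.

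In Section~\ref{sec:sign}, we prove that a connected set of mixed points can
reach the free boundary only at a corner. In Section~\ref{sec:example}, we
construct a minimizer in which such a set does reach the free boundary.
Section~\ref{sec:min} draws the consequences.

\subsection{Changes of sign}\label{sec:sign}

The goal here is Theorem~\ref{thm:key}. We begin by observing that, at scales
where the zero set has small area, it has a preferred direction.

\begin{lem}\label{lem:direction}
There is an absolute constant $\delta\in(0,1/10)$ with the following property.
Suppose that $u$ is a minimizer near $\overline{B_R(z)}$, that $z\in Z$, that
$0<r\le R$, and that
\[
b(z,R)^2\le\delta,\qquad \zeta(z,t)\le\delta\quad\text{for }r\le t\le R .
\]
Suppose further that $x\in Z$ and $|x-z|=r/2$. Then the eigenvalues of $M(z,r)$
have different absolute values, and $x-z$ is not orthogonal to the eigenvector
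belonging to the one of smaller absolute value.
\end{lem}

\begin{proof}
By \eqref{eq:decay} and \eqref{eq:close}, $u_{z,r}-P_{z,r}$ has norm at most
$C\delta^{1/6}$ in $C^1(B_{1/2})$ and in $H^2(B_{1/2})$. Since $\delta<\pi/16$,
the set $\Omega$ meets $B_{r/4}(z)$. Lemma~\ref{lem:nondeg} therefore bounds
$\|u_{z,r}\|_{H^2(B_{1/2})}$ from below. For small $\delta$, the operator norm of
$M=M(z,r)$ is thus at least an absolute constant $c_0>0$.

Let $n=(x-z)/|x-z|$. Since $\nabla u(x)=0$, we have $|Mn|\le C\delta^{1/6}<c_0$.
If either conclusion failed, $|Mn|$ would equal the operator norm of $M$.
\end{proof}

We fix this $\delta$ from now on. The next lemma shows that, close to a full
point, a piece of the zero set near a mixed point is accompanied by both signs
of $w$.

\begin{lem}\label{lem:both}
Suppose that $x_0$ is a full point of a local minimizer $u$. Then there are
$r_1>0$ and $K\ge1$ with the following property. If $z\in Z\cap B_{r_1}(x_0)$,
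$0<\rho\le r_1$, $\zeta(z,\rho)=\delta$, and $B_{2\rho}(z)$ contains a mixed
point, then
\[
|\{\sigma w<0\}\cap B_{K\rho}(z)|\ge\rho^2/K\qquad\text{for }\sigma=+1
\text{ and for }\sigma=-1 .
\]
\end{lem}

\begin{proof}
Suppose not. Then there are a fixed $\sigma$, points $z_k\to x_0$ and radii
$\rho_k\to0$ which satisfy the hypotheses and violate the conclusion with $K=k$.
Let $U_k=u_{z_k,\rho_k}$. Since $|Z(U_k)\cap B_1|=\delta$, case (ii) of
Lemma~\ref{lem:limit} is excluded. So we may assume that $U_k\to U$, where $U$ is
a minimizer in $\R^2$ with
\[
|Z(U)\cap B_1|=\delta,\qquad \sigma\Delta U\ge0\quad\text{almost everywhere.}
\]

Let $p_k\in B_2$ be a mixed point of $U_k$, and let $y_k$ be a contact point of
$p_k$ of sign $-\sigma$. Since $U\ne0$, the distances from $p_k$ to $\Omega(U_k)$
are bounded. We may therefore assume that $y_k\to y\in F(U)$. By
Lemma~\ref{lem:stable}, $y$ is not a flat point of sign $\sigma$. Since
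$\sigma\Delta U\ge0$, it is neither a flat point of sign $-\sigma$ nor a corner.
Hence $y$ is a full point of $U$.

On the other hand, for every $t>0$ and every small $r$,
\[
W(U,y,t)=\lim W(u,z_k+\rho_ky,\rho_kt)\le\lim W(u,z_k+\rho_ky,r)=W(u,x_0,r).
\]
Letting $r\to0$, we obtain $W(U,y,t)\le2\pi$, and so $W(U,y,\cdot)\equiv2\pi$. By
Lemmas~\ref{lem:mono} and~\ref{lem:homog}, $U$ is a nonzero polynomial. This
contradicts $|Z(U)\cap B_1|=\delta$.
\end{proof}

We can now exclude a change of sign at a full point. The proof combines a
Calder\'on--Zygmund stopping time with an iteration in the manner of De Giorgi.

\begin{thm}\label{thm:key}
Suppose that $u$ is a local minimizer in $D$, that $Y_0$ is a connected set of
mixed points, and that $x_0\in F$ lies in the closure of $Y_0$. Then $x_0$ is a
corner.
\end{thm}

\begin{proof}
Since $d(p)\le|p-x_0|$, flat points of both signs accumulate at $x_0$. By
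Lemma~\ref{lem:stable} with $u_k=u$, the point $x_0$ is not flat. Suppose that it
is full. Let $K$ be as in Lemma~\ref{lem:both}, and let $\Gamma\subset Z$ be the
closure of $Y_0$ in $D$.

\medskip\noindent\emph{Step 1: the choice of a window.}
Replace $u$ by $u_{x_0,r}$, where $r$ runs through a sequence tending to zero,
and rescale $\Gamma$ accordingly. The symbol $o(1)$ refers to this limit. By (T3),
$\Gamma$ contains a compact connected set $\Gamma'\subset\overline{B_8}$ which
joins $0$ to $\partial B_8$. After a rotation, $(8,0)\in\Gamma'$.

Let $M=M(0,1)$. By Lemma~\ref{lem:types}(c), $\nabla u(x)=Mx+o(1)$ locally
uniformly, $D^2u=M+o(1)$ in $L^2_\loc$, and $|Z\cap B_{35}|=o(1)$. Since
$\nabla u(8,0)=0$, it follows that
\[
M=\diag(0,\lambda)+o(1),
\]
where $|\lambda|$ is bounded away from zero. Consequently $x_2=o(1)$ on
$Z\cap\overline{B_8}$. Any finite limit point of $\lambda$ gives a minimizer
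$\lambda x_2^2/2$, so $\liminf|\lambda|\ge1$ by Lemma~\ref{lem:homog}. Passing to
a subsequence and changing the sign of $u$ if necessary, we assume that
$\lambda\ge1-o(1)$.

Let $B^t$ be the disc of radius $t$ about $(4,0)$. The set $\Gamma'$ passes within
$o(1)$ of $(4,0)$, and its points are limits of interior points of $Z$. Hence
\begin{equation}\label{eq:positive}
|Z\cap B^{1/2}|>0 .
\end{equation}
We will contradict \eqref{eq:positive}.

\medskip\noindent\emph{Step 2: the stopping scale.}
For $z\in Z\cap B^1$, let $\rho(z)$ be the supremum of those $t\le30$ for which
$\zeta(z,t)\ge\delta$, with $\rho(z)=0$ if there are none. Then $\rho(z)=o(1)$
and $b(z,30)=o(1)$, uniformly in $z$. By the Lebesgue density theorem,
$\rho(z)>0$ for almost every $z\in Z\cap B^1$. For such $z$ we have
$\zeta(z,\rho(z))=\delta$, and we claim that
\begin{equation}\label{eq:near}
\dist(z,\Gamma')\le\rho(z).
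\end{equation}

Suppose that \eqref{eq:near} fails. As $x$ ranges over $\Gamma'$, the distance
$|x-z|$ fills a compact interval $J\subset(\rho(z),13]$. Lemma~\ref{lem:direction}
applies with $R=30$ and $r=2t$, for every $t\in J$. Since $M(z,2t)$ is continuous
in $t$, there is a continuous unit eigenvector $e(t)$, $t\in J$, for its
eigenvalue of smaller absolute value. By the same lemma, the continuous function
\[
f(x)=(x-z)\cdot e(|x-z|)
\]
does not vanish on the connected set $\Gamma'$.

For $t\ge2$, however, $M(z,2t)=\diag(0,\lambda)+o(1)$. So on $J\cap[2,13]$ we
have $e(t)=\pm(1,0)+o(1)$ with a fixed sign. Therefore $f(0,0)$ and $f(8,0)$ have
opposite signs. This contradiction proves \eqref{eq:near}.

By \eqref{eq:near}, the disc $B_{2\rho(z)}(z)$ contains a mixed point. In the
original variables, $z$ tends to $x_0$ and $\rho(z)$ tends to zero, so
Lemma~\ref{lem:both} gives
\begin{equation}\label{eq:local}
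|\{w<0\}\cap B_{K\rho(z)}(z)|\ge\rho(z)^2/K .
\end{equation}

\medskip\noindent\emph{Step 3: two opposing inequalities.}
For $k\ge0$, set
\[
t_k=\frac12+\frac1{k+2},\quad \gamma_k=t_k-t_{k+1},\quad
m_k=|Z\cap B^{t_k}|,\quad n_k=|\{w<0\}\cap B^{t_k}|.
\]
Let $H_k$ be the projection of $w$ onto the harmonic functions in
$L^2(B^{t_k})$. Let $C_0=25\pi K^3$, and fix $\eta,\kappa\in(0,1)$ such that
\[
(1-\eta)^2(1+1/C_0)=\kappa^{-2}.
\]
Consider the two statements
\begin{itemize}
\item[$(A_k)$] $K\rho(z)\le\gamma_k$ for all $z\in Z\cap B^{t_{k+1}}$;
\item[$(B_k)$] $H_k\ge1-\eta$ on $B^{t_{k+1}}$.
\end{itemize}

Suppose that $(A_k)$ holds. The discs $B_{K\rho(z)}(z)$ with
$z\in Z\cap B^{t_{k+1}}$ then lie in $B^{t_k}$, and they cover almost all of
$Z\cap B^{t_{k+1}}$. By Vitali's lemma, there is a disjoint subfamily whose
fivefold enlargements still cover this set up to a null set. Summing
\eqref{eq:local} over the subfamily gives
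\begin{equation}\label{eq:first}
m_{k+1}\le C_0n_k .
\end{equation}

Suppose that $(B_k)$ holds. Since $w=0$ almost everywhere on $Z$, the sets $Z$
and $\{w<0\}$ are disjoint up to a null set. On their parts in $B^{t_{k+1}}$ we
have $(w-H_k)^2\ge(1-\eta)^2$. So \eqref{eq:comp} gives
\begin{equation}\label{eq:second}
(1-\eta)^2(m_{k+1}+n_{k+1})\le m_k .
\end{equation}
Combining \eqref{eq:first} and \eqref{eq:second} with $m_{k+2}\le m_{k+1}$, we
find that
\begin{equation}\label{eq:contract}
(A_{k+1})\text{ and }(B_k)\quad\Longrightarrow\quad m_{k+2}\le\kappa^2m_k .
\end{equation}

\medskip\noindent\emph{Step 4: the iteration.}
Since $\gamma_j=1/((j+2)(j+3))$, we can choose $\eps>0$ such that
\begin{equation}\label{eq:eps}
\sum_{j\ge0}\frac{(\eps\kappa^j)^{1/2}}{\gamma_{j+1}}\le\frac\eta2,
\qquad K\Bigl(\frac{\eps\kappa^j}{\delta}\Bigr)^{1/2}\le\gamma_{j+1}
\quad\text{for all }j\ge0 .
\end{equation}
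None of the constants depends on $r$. The function $H_0-\tr M$ is the projection
of $w-\tr M$, so it is $o(1)$ in $L^2(B^1)$, and hence uniformly on $B^{t_1}$. We
can therefore fix $r$ so small that $m_0\le\eps\kappa$, that $(A_0)$ holds, and
that $H_0\ge1-\eta/2$ on $B^{t_1}$.

Suppose that $m_j\le\eps\kappa^j$ for all $j\le k+1$, as is the case for $k=0$.
If $j\le k$ and $(A_j)$ holds, then for $z\in Z\cap B^{t_{j+2}}$ the disc
$B_{\rho(z)}(z)$ lies in $B^{t_j}$. Thus $\delta\rho(z)^2\le m_j$, and
\eqref{eq:eps} gives $(A_{j+1})$. Hence $(A_{k+1})$ holds.

Next, $H_{j+1}-H_j$ is the projection of $w-H_j$ onto the harmonic functions in
$L^2(B^{t_{j+1}})$. Its norm is at most $m_j^{1/2}$, by \eqref{eq:comp}. The mean
value property gives
\[
|H_{j+1}-H_j|\le m_j^{1/2}/\gamma_{j+1}\qquad\text{on }B^{t_{j+2}} .
\]
Summing over $j<k$ and using \eqref{eq:eps}, we obtain $(B_k)$. By
\eqref{eq:contract}, $m_{k+2}\le\eps\kappa^{k+2}$.

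By induction, $m_k\to0$, which contradicts \eqref{eq:positive}. So $x_0$ is not
full, and it must be a corner.
\end{proof}

\subsection{A minimizer with both signs}\label{sec:example}

Fix a smooth odd function $f_0$ with $f_0'(0)>0$, $f_0>0$ on $(0,1)$, and
$f_0=1$ on $[1,\infty)$. For $L\ge10$, define $f$ by $f=f_0$ on $[-L,L]$ and
$f(t+2L)=-f(t)$. On the half-cylinder $S=(\R/4L\mathbb Z)\times(0,\infty)$, we
minimize
\begin{equation}\label{eq:periodic}
\int_S|D^2u|^2+|\{u\ne0\}|\qquad\text{subject to}\qquad
u(x_1,0)=f(x_1),\quad \partial_2u(x_1,0)=0,
\end{equation}
among functions which are of class $H^2$ on bounded parts of $S$. The boundary
data and the Hessian control the $H^2$ norm on such parts, so the direct method
yields a minimizer $u$. We regard it as a periodic local minimizer of $E$ in the
upper half-plane.

The next lemma locates the zero set.

\begin{lem}\label{lem:geometry}
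Suppose that $u$ minimizes \eqref{eq:periodic}. Then $\Omega$ is connected,
contains a strip $\{0<x_2<a\}$, and is contained in a strip $\{0<x_2<T\}$.
\end{lem}

\begin{proof}
If $u$ vanishes on at least half of a unit disc, Poincar\'e's inequality bounds
its $H^2$ norm there by $C\|D^2u\|_{L^2}$. The energy in unit discs tends to zero
as $x_2\to\infty$, so $u=0$ for large $x_2$ by Lemma~\ref{lem:nondeg}.

The comparison \eqref{eq:replace} of Appendix~\ref{app:A} also holds in
half-discs $B_r^+$ centered on $\{x_2=0\}$. The biharmonic function $h$ appearing
there has smooth Dirichlet data on the flat side. The standard boundary estimates
\cite{GGS} then give
\[
\int_{B_t^+}|D^2h|^2\le C(t/r)^2\int_{B_r^+}|D^2h|^2+Ct^2,\qquad t\le r\le1 .
\]
The usual iteration, together with its interior version, bounds the integral of
$|D^2u|^2$ over the part of any disc of radius $t\leq1$ in the half-plane by
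$Ct$. By Morrey's lemma, $u$ is $C^1$ up to $\{x_2=0\}$. Since $f$ and $f'$ have
no common zero, $\Omega$ contains a strip.

Suppose that $\Omega\subset S$ had a component other than the one containing this
strip. Both $u$ and $\nabla u$ are continuous $H^1$ functions vanishing on its
boundary. Setting $u=0$ on it would therefore give an admissible function of
smaller energy. So each point of $\Omega$ is joined within $\Omega$ to the strip,
and this remains true in the half-plane.
\end{proof}

Let $Z_0$ be the component of the interior of $Z$ which contains $\{x_2>T\}$. The
set $X=\overline\Omega\cup\{x_2\le0\}$ is closed, connected and unbounded, and
$Z_0$ is a component of its complement. Hence $Z_0$ is simply connected. Also,
$\partial Z_0\subset F$, and each point of $Z_0$ has a contact point. We now show
that both signs occur.

\begin{lem}\label{lem:signs}
Suppose that $L$ is sufficiently large and that $u$ minimizes
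\eqref{eq:periodic}. Then some point of $Z_0$ has a positive contact point, and
some point of $Z_0$ has a negative one.
\end{lem}

\begin{proof}
Consider first $I(g)=\int_0^\infty g''^2+|\{g\ne0\}|$ with $g(0)=1$ and
$g'(0)=0$. If $I(g)<\infty$, then $g$ and $g'$ have a first common zero $\ell$.
Comparison with the cubic having the same data at $0$ and $\ell$ gives
$I(g)\ge12/\ell^3+\ell$. The unique minimizer is therefore
\[
G(t)=\max(1-t/\ell,0)^2\,(1+2t/\ell),\qquad \ell=\sqrt6 .
\]
Since $G''(\ell-)=1$, the line $\{x_2=\ell\}$ consists of positive flat points of
$G(x_2)$.

The competitor $f(x_1)G(x_2)$ has energy at most $4L\,I(G)+C$, with $C$
independent of $L$. The set $\{|f|=1\}$ has length at least $4L-4$ in each period,
and on it $I(u(x_1,\cdot))\ge I(G)$. Consequently
\[
\int_{\{|f|=1\}}\Bigl(I(u(x_1,\cdot))-I(G)+\int_0^\infty
\bigl((\partial_{11}u)^2+2(\partial_{12}u)^2\bigr)\,dx_2\Bigr)dx_1\le C,
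\]
with a nonnegative integrand. So there is an interval of length $6$ in $\{f=1\}$
which contributes at most $C/L$. Translate it to $(-3,3)$.

Now take any sequence of minimizers with $L\to\infty$. A weak limit point on
$(-3,3)\times(0,\infty)$ is independent of $x_1$ and minimizes $I$, so it equals
$G(x_2)$. By Lemma~\ref{lem:compact}, $u\to G$ there. The total energy in this
half-strip tends to $6I(G)$. By lower semicontinuity, the part of it above
$x_2=\ell+1$ tends to zero.

By Lemma~\ref{lem:nondeg} and Poincar\'e's inequality, for large $L$ the ray
$\{0\}\times[\ell+1,\infty)$ lies in the interior of $Z$. Hence $p=(0,\ell+1)$
belongs to $Z_0$. We have $\limsup d(p)\le1$, and limits of contact points of $p$
lie on $\{x_2=\ell\}$. These contact points therefore tend to $(0,\ell)$, and by
Lemma~\ref{lem:stable} they are positive for large $L$. The same argument on
$\{f=-1\}$ gives a negative contact point.
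\end{proof}

A separation argument now produces the corner.

\begin{thm}\label{thm:exists}
Suppose that $L$ is sufficiently large. Then every minimizer of
\eqref{eq:periodic} has a corner.
\end{thm}

\begin{proof}
Let $Y_\pm$ be the set of points of $Z_0$ having a contact point of sign $\pm$.
These two sets cover $Z_0$. They are closed in $Z_0$, by Lemma~\ref{lem:stable},
because contact points of $p_k\to p$ accumulate only at contact points of $p$.

By Lemma~\ref{lem:signs}, there are $p_\pm\in Z_0$ with contact points $y_\pm$ of
sign $\pm$. Let $a_\pm$ be the midpoint of $[y_\pm,p_\pm]$. Each point of the
segment $(y_\pm,a_\pm]$ has $y_\pm$ as its only contact point, and so does not
belong to $Y_\mp$. The set $Y=Y_+\cap Y_-$ of mixed points of $Z_0$ thus separates
$a_+$ from $a_-$ in $Z_0$. Since $Z_0$ is homeomorphic to the plane, (T1) shows
that a component $Y_0$ of $Y$ separates them as well.

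Suppose that the closure of $Y_0$ does not meet $\partial Z_0$. Then
$Y_0\cup\{\infty\}$ and $(\R^2\setminus Z_0)\cup\{\infty\}$ are closed subsets of
the sphere which meet only at $\infty$. The first does not separate $a_+$ from
$a_-$, since it is disjoint from the connected set
$X\cup[y_+,a_+]\cup[y_-,a_-]$. The second does not separate them, since $Z_0$ is
connected. By (T2), $a_+$ and $a_-$ lie in the same component of
$Z_0\setminus Y_0$, which is a contradiction.

The closure of $Y_0$ therefore contains a point of $\partial Z_0\subset F$. By
Theorem~\ref{thm:key}, this point is a corner.
\end{proof}

\subsection{Minimality of the wedge solution}\label{sec:min}

We arrive at the main theorem of the paper.

\begin{thm}\label{thm:main}
Suppose that $u_*$ is given by \eqref{eq:ustar}, that $U\subset\R^2$ is open and
bounded, and that $v-u_*\in H_0^2(U)$. Then
\[
E(u_*,U)\le E(v,U),
\]
with equality only if $v=u_*$.
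\end{thm}

\begin{proof}
By Theorem~\ref{thm:exists} and Lemma~\ref{lem:types}(b), $u_*$ is a minimizer in
$\R^2$. Extending $v$ by $u_*$ and using a disc which contains $U$, we obtain the
inequality.

If equality holds, then the extended function $v$ is also a minimizer in $\R^2$.
It is thus of class $C^1$, and real analytic in $\Omega(v)$. Let $\Sigma$ be the
open wedge $|\theta|<\omega_*/2$. The set of points of $\Sigma$ near which $v=u_*$
is open and nonempty. By Remark~\ref{rem:nozero}, its limit points in $\Sigma$
belong to $\Omega(v)$, so by analyticity it is also closed in $\Sigma$. Hence
$v=u_*$ in $\Sigma$. The equality of the energies then forces $v=0$ outside
$\Sigma$.
\end{proof}

The corner cannot be removed by perturbing the boundary data.

\begin{thm}\label{thm:persist}
There is an $\eps>0$ such that, if $\|g-u_*\|_{H^2(B_2)}\le\eps$, then every
minimizer of $E(\cdot,B_2)$ in $g+H_0^2(B_2)$ has a corner in $\overline{B_1}$.
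\end{thm}

\begin{proof}
Suppose that $g_k\to u_*$ in $H^2(B_2)$, and that $u_k$ are corresponding
minimizers with no corner in $\overline{B_1}$. Let $\phi$ be a smooth function
equal to $0$ on $B_{2-t}$ and to $1$ near $\partial B_2$. The competitor
$u_*+\phi(g_k-u_*)$ shows that $\limsup E(u_k,B_2)\le E(u_*,B_2)+4\pi t$ for every
small $t>0$. By lower semicontinuity and Theorem~\ref{thm:main}, every weak limit
point of $u_k$ is $u_*$. So $u_k\to u_*$, by Lemma~\ref{lem:compact}.

Let $F_k=F(u_k)\cap\overline{B_1}$. If $x_k\in F_k$ tends to $x$, then
$x\in F(u_*)$, and monotonicity gives $\limsup\Theta(x_k)\le\Theta(x)\le\omega_*$.
For large $k$, the set $F_k$ therefore consists of flat points. By
Lemma~\ref{lem:stable}, the sign is constant on each of its components.

For large $k$, we also have $(1,0)\in\Omega(u_k)$, while $(-1,0)$ is interior to
$Z(u_k)$. By (T1), some component of $F_k$ separates these two points in
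$\overline{B_1}$. It must meet both the upper and the lower unit semicircle. The
points of $F_k$ on these semicircles tend to the rays $\theta=\omega_*/2$ and
$\theta=-\omega_*/2$, respectively. By Lemma~\ref{lem:stable} they have opposite
signs, which is a contradiction.
\end{proof}

\section{Conclusions and extensions}\label{sec:concl}

We have shown that the wedge of opening $\omega_*$ is a minimizing cone for the
biharmonic Alt--Caffarelli functional, and that its corner persists under
perturbations of the data. The exception in the regularity theorem of \cite{LN}
is therefore necessary. We end with one consequence and two questions which are
not settled here.

\subsection{Higher dimensions}

The planar result gives singular sets of codimension two in every dimension.

\begin{cor}
Suppose that $n\ge3$, and let $u(x,x')=u_*(x)$ for $x\in\R^2$ and
$x'\in\R^{n-2}$. Then $u$ minimizes \eqref{eq:E} in $\R^n$ with respect to
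compactly supported $H^2$ perturbations.
\end{cor}

\begin{proof}
We may use $|D^2v|^2$ in place of $(\Delta v)^2$. We have
$|D^2v|^2\ge|D_x^2v|^2$, with equality for $v=u$. Apply Theorem~\ref{thm:main} to
$v(\cdot,x')$ for almost every $x'$, and integrate in $x'$.
\end{proof}

\subsection{Full points}

Theorem~\ref{thm:key} rules out one kind of behavior at a full point, but it does
not describe the free boundary there. In particular, we have not excluded the
possibility that corners accumulate at a full point.

\subsection{Expansions at the corner}

For Stokes flow in a fixed wedge, \cite{RS} represents the solution of the
boundary integral equation by complex powers of the distance to the vertex. It
is natural to ask for a convergent expansion of this kind for the two free
boundary arcs which meet at a corner. Here the problem is nonlinear, so sums of
the basic exponents would also be expected to appear.

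\appendix

\section{Proofs of Lemmas~\ref{lem:comp}--\ref{lem:compact}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $h$ be the biharmonic function with $u-h\in H_0^2(B)$. Then $\Delta(u-h)$ is
orthogonal to the harmonic functions in $L^2(B)$, so $\Delta h=H$. From
$E(u,B)\le\int_BH^2+|B|$, we obtain
\begin{equation}\label{eq:replace}
\int_B|D^2(u-h)|^2=\int_B(w-H)^2\le|\{u=0\}\cap B|,
\end{equation}
which contains \eqref{eq:comp}. Interior estimates for the biharmonic function
$D^2h-M(x,R)$ give
\[
b(x,\vartheta R)\le C\vartheta\,b(x,R)+C\vartheta^{-1}\zeta(x,R)^{1/2},
\qquad 0<\vartheta\le1/2 .
\]
Fixing $\vartheta$ with $C\vartheta\le\vartheta^{1/2}$ and iterating, we obtain
\eqref{eq:decay}.

Now rescale so that $B=B_1$, and let $g=u-P_{0,1}$. Since $\zeta\le\pi$,
\eqref{eq:decay} gives $b(y,t)\le C(1+b)$ for $y\in B_{3/4}$ and $t\le1/4$. By the
John--Nirenberg inequality, $\|D^2g\|_{L^4(B_{1/2})}\le C(1+b)$. Interpolation
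with $\|D^2g\|_{L^2(B_1)}\le Cb$ gives
$\|D^2g\|_{L^3(B_{1/2})}\le C(b+b^{1/3})$. Morrey's inequality now shows that
$u\in C^{1,1/3}$. It also gives \eqref{eq:close}, since $g(0)=0$ and
$\nabla g(0)=0$ when $0\in Z$.

Finally, each point of $\Omega$ is the center of a disc in which $\{u=0\}$ is a
null set. In that disc $u=h$, by \eqref{eq:replace}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
Let $a(r)=\|u_{0,r}\|^2_{H^2(B_1)}$. Multiplying $u$ by a smooth function which
vanishes on $B_{3/4}$ and equals $1$ near $\partial B_1$, we obtain a competitor
which shows that
\begin{equation}\label{eq:area}
|\Omega\cap B_{3/4}|\le Ca(1).
\end{equation}
Let $\phi\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. For small $\eps$, the
functions $(1+\eps\phi^4)u$ have the same zero set as $u$. Hence
$\int\Delta u\,\Delta(\phi^4u)=0$. Expanding this identity, and using H\"older's
and Sobolev's inequalities, we get
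\[
\int(\Delta(\phi^2u))^2\le C\int_{B_{3/4}}(u^2+|\nabla u|^2)
\le C|\Omega\cap B_{3/4}|^{1/2}\|u\|_{W^{1,4}(B_1)}^2\le Ca(1)^{3/2}.
\]
Thus $a(1/2)\le Ca(1)^{3/2}$, and the same holds at every smaller scale. If $a(1)$
is small, then $a(2^{-k})\to0$. By \eqref{eq:area} at these scales, the origin
does not belong to the open set $\Omega$. It remains to apply this to
$u_{x,1/2}$ for each $x\in B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The proof of Lemma~\ref{lem:comp} bounds $u_k$ in $C^{1,1/3}_\loc$. Along a
subsequence, $u_k$ therefore converges to some $u$ weakly in $H^2_\loc$ and
strongly in $C^1_\loc$, and $(\Delta u_k)^2dx$ converges weakly to a measure
$\mu$.

Let $B$ be a disc with $\overline B\subset D$ and $\mu(\partial B)=0$. Let
$v-u\in H_0^2(B)$, and extend $v$ by $u$. Let $B'$ be a slightly larger concentric
disc, and let $\phi\in C_c^\infty(B')$ satisfy $0\le\phi\le1$ and $\phi=1$ on $B$.
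Comparing $u_k$ with $v+(1-\phi)(u_k-u)$ in $B'$, we find that
\[
\limsup E(u_k,B)\le E(v,B)+2\int_{B'\setminus B}(\Delta u)^2
+2\mu(\overline{B'}\setminus B)+|B'\setminus B| .
\]
Shrinking $B'$ to $B$ gives $\limsup E(u_k,B)\le E(v,B)$.

Both terms of $E$ are lower semicontinuous, so $u$ minimizes $E(\cdot,B)$. Taking
$v=u$, we see that both terms converge. Hence $\Delta u_k\to\Delta u$ in $L^2(B)$.
Since every point of $\{u\ne0\}$ eventually lies in $\{u_k\ne0\}$, the indicator
functions converge in $L^1(B)$. Every disc with closure in $D$ lies in such a $B$,
and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:mono}}\label{app:B}

Take $x=0$. In the variables $(s,\theta)$, the energy is
$\iint e^{2s}(w^2+\chi)\,d\theta\,ds$. For $\phi\in C_c^\infty$, the functions
$v(s+\eps\phi(s),\theta)$ are competitors. After the substitution
$s'=s+\eps\phi(s)$, their energy is a smooth function of $\eps$, whose derivative
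at zero must vanish:
\[
\iint e^{2s}\Bigl(2w\,(2\phi'v_{ss}+\phi''v_s+4\phi'v_s)
-(\phi'+2\phi)(w^2+\chi)\Bigr)d\theta\,ds=0 .
\]
With $\phi=e^{-2s}\xi$, this becomes
\[
\iint\Bigl(2w\bigl(\xi''v_s+2\xi'v_{ss}-4\xi(v_{ss}+v_s)\bigr)
-\xi'(w^2+\chi)\Bigr)d\theta\,ds=0 .
\]
Denote integration over $\theta$ by $\langle\cdot\rangle$. In the sense of
distributions, we have shown that
\[
\Bigl(\langle w^2+\chi-4wv_{ss}\rangle+2\langle wv_s\rangle'\Bigr)'
=8\langle w(v_{ss}+v_s)\rangle .
\]
Integration by parts gives the identity
\[
\langle w(v_{ss}+v_s)\rangle=\langle v_{ss}^2+v_{s\theta}^2\rangle
+\bigl\langle\tfrac52v_s^2+4vv_s+2v^2-v_\theta v_{s\theta}
-\tfrac12v_\theta^2\bigr\rangle'
\]
for smooth $v$, and by density for $v\in H^2_\loc$. Therefore, with $q$ as in
\eqref{eq:q}, the distribution
$\mathcal H=\langle q+\chi\rangle+2\langle wv_s\rangle'$ satisfies
\[
\mathcal H'=8\langle v_{ss}^2+v_{s\theta}^2\rangle\ge0 .
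\]
Since $W(u,0,r)$ is $\mathcal H$ applied to $\psi(\cdot-\log r)$, it is
nondecreasing.

If $W(u,0,\cdot)$ is constant on $(0,\infty)$, then $v_{ss}=v_{s\theta}=0$, so
that $v=g(\theta)+cs$. If $c\ne0$, then $\{u=0\}$ is a null set, and $u$ is
biharmonic in $\R^2$ by \eqref{eq:comp}. This is impossible, since
$w=4c\log r+4c+g''+4g$ is unbounded near the origin. Hence $c=0$.

Finally, a quadratic form can be written as $P=r^2p(\theta)$, where $p''+4p$ is a
constant $\tau$. Then $Q(P)=\langle\tau^2-16p^2+4p'^2\rangle
=\langle\tau^2-4\tau p\rangle=0$. For any $u\in H^2(B_1)$, the mixed terms in
$Q(u+P)$ are
\[
\int\Bigl(\psi\,\bigl\langle2\tau w-4\tau v_{ss}-32p(v_s+v)
+8p'(v_{s\theta}+v_\theta)\bigr\rangle-2\tau\psi'\langle v_s\rangle\Bigr)ds .
\]
After an integration by parts in $\theta$, this equals
$-2\tau\int(\psi\langle v_s\rangle)'\,ds=0$. Hence $Q(u+P)=Q(u)$. \qed

\end{document}
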